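\documentclass[a4paper,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\uh}{\upharpoonright}
\newcommand{\RCA}{\mathrm{RCA}_0}
\newcommand{\WKL}{\mathrm{WKL}_0}
\newcommand{\ACA}{\mathrm{ACA}_0}
\newcommand{\BS}{\mathrm{B}\Sigma^0_2}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\SRT}{\mathrm{SRT}}
\newcommand{\IPT}{\mathrm{IPT}}
\newcommand{\COH}{\mathrm{COH}}
\newcommand{\EM}{\mathrm{EM}}
\newcommand{\TS}{\mathrm{TS}}
\newcommand{\GP}{\mathrm{GP}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{The Erd\H{o}s-Moser Theorem, Cohesiveness and Grouping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
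We study two questions about the place of the Erd\H{o}s-Moser theorem $\EM$ in
reverse mathematics. The first is whether $\EM$ implies the cohesive principle
$\COH$. We prove that $\EM$ for $\Delta^0_2$ tournaments produces cohesive sets.
We also prove that over $\RCA$, $\EM$ implies either $\COH$ or both the increasing
polarized Ramsey theorem for pairs and the thin set theorem for three colors. The
implication itself is not decided. The second question is whether the grouping
principle of Patey and Yokoyama implies $\EM$. We show that it does not, in any
dimension. This follows from an exact classification: over $\WKL+\BS$, the grouping
principles and the thin set theorems interleave, dimension by dimension.
\end{abstract}

\maketitle

\section{Introduction}

Most of the theorems examined in reverse mathematics fall into a short chain of
subsystems of second order arithmetic. Ramsey's theorem for pairs ($\RT^2_2$) and
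its relatives are the best known exceptions. The usual way to tell two of them apart
is to find a property that solutions of one can preserve and solutions of the other
cannot. Wang \cite{Wang} proposed one such property, the complexity of definitions.
He proved that the cohesive principle $\COH$ and the Erd\H{o}s-Moser theorem $\EM$
both preserve $\Delta^0_2$-definitions. His conjecture that both preserve the whole
arithmetic hierarchy was confirmed by Patey \cite{Pjump}. So this measure does not
distinguish the two principles. We consider two questions about $\EM$ that
preservation arguments have left open.

The first, raised in \cite{Popen}, is whether $\EM$ implies $\COH$. The best previous
result is that $\EM$ implies either $\COH$ or the stable thin set theorem for pairs
\cite{Prainbow}. Transitive sets are normally built by Mathias forcing, which makes
them cohesive. We show that for a suitable tournament this is not a defect of the
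method.

\begin{theorem}\label{thm:delta2}
For every uniformly computable sequence $\vec R$ of sets there is a $\Delta^0_2$
tournament each of whose infinite transitive sets is $\vec R$-cohesive or computes
$\emptyset'$. In particular, there is a $\Delta^0_2$ tournament each of whose
infinite transitive sets has a jump of PA degree relative to $\emptyset'$.
\end{theorem}

For tournaments that exist as sets, we determine what $\EM$ says when $\COH$ fails.
Below, $\IPT^2_2$ is the increasing polarized Ramsey theorem and $\TS^2_3$ is the
thin set theorem for $3$-colorings of pairs.

\begin{theorem}\label{thm:dichotomy}
$\RCA \vdash \EM \to \COH \vee (\IPT^2_2 \wedge \TS^2_3)$. Moreover,
$\RCA + \BS + \neg\COH \vdash \EM \leftrightarrow \TS^2_3$.
\end{theorem}

Now $\IPT^2_2$ implies the stable Ramsey theorem $\SRT^2_2$. Hence an $\omega$-model
of $\EM$ without $\COH$ would strengthen the separation of $\SRT^2_2$ from $\RT^2_2$
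by Monin and Patey \cite{MP}. It would also separate $\IPT^2_2$ from $\RT^2_2$, a
problem of Dzhafarov and Hirst \cite{DH}. We stress that Theorems \ref{thm:delta2}
and \ref{thm:dichotomy} fall short of deciding whether $\RCA + \EM \vdash \COH$.

The second question concerns the grouping principle $\GP^n$. Patey and Yokoyama
\cite{PY} introduced it in order to analyze $\EM$, and remarked that the relation
between the two statements was unknown. We locate the grouping principle in every
dimension, in terms of the thin set theorem $\TS^n$.

\begin{theorem}\label{thm:GP}
Let $n > 0$.
\begin{enumerate}
\item $\WKL + \BS + \TS^n \vdash \GP^n$.
\item $\RCA + \GP^{n+1}_2 \vdash \TS^n$.
\end{enumerate}
\end{theorem}

It follows that no $\GP^n$ implies $\EM$, and therefore none implies $\RT^2_2$ or
$\ACA$. It also follows that the two hierarchies have the same definability strength,
up to a shift of one dimension.

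All three proofs attach a sequence to each element and look at the place where two
sequences first differ. Colorings of this kind go back to Sierpi\'nski and to
Galvin's partition theorem for perfect sets. The idea of comparing a splitting level
with a modulus of $\emptyset'$, used for Theorem \ref{thm:delta2}, comes from the
analysis of Devlin's theorem in \cite{ACDMP}. The cycle argument of Lemma
\ref{lem:limit} is modeled on \cite{Prainbow}. The traces of \S 4 are those of
Terwijn and Zambella \cite{TZ}.

The rest of the paper is arranged as follows.
\begin{itemize}
\item \S 2 states the principles and collects three elementary lemmata.
\item \S 3 proves Theorems \ref{thm:delta2} and \ref{thm:dichotomy}.
\item \S 4 proves Theorem \ref{thm:GP}.
\item \S 5 derives the separations and the results on definability strength.
\end{itemize}

A few conventions will be used throughout. We write $\omega$ for the first order part
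of the model under consideration. Members of $[X]^n$ are identified with increasing
sequences, and $us$ stands for $u \cup \{s\}$ when $s$ exceeds every element of $u$.
For finite sets, $E < F$ means $\max E < \min F$. We fix a primitive recursive
pairing bijection $\langle \cdot,\cdot \rangle$ with projections $(\cdot)_0$ and
$(\cdot)_1$. Exponents are standard integers, and inductions on them take place in
the metatheory. We use Hirst's theorem \cite{Hirst} that $\BS$ is equivalent to the
infinite pigeonhole principle. For the subsystems, see Simpson \cite{Simpson}.

\section{Preparations}

A \emph{tournament} orients each pair of distinct numbers. We write $x \to y$ for the
orientation, and call a pair $x < y$ \emph{forward} if $x \to y$ and \emph{backward}
otherwise. An infinite set $C$ is \emph{$\vec R$-cohesive} if for each $i$ one of
$C \cap R_i$ and $C - R_i$ is finite. We use the following statements.
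\begin{itemize}
\item $\EM$: every tournament is transitive on some infinite set.
\item $\COH$: every sequence $\vec R$ has a cohesive set.
\item $\TS^n$: every $f: [\omega]^n \to \omega$ omits some color on $[H]^n$ for some
infinite $H$.
\item $\TS^2_3$: every $f: [\omega]^2 \to 3$ takes at most two colors on $[H]^2$ for
some infinite $H$.
\item $\IPT^2_2$: for every $f: [\omega]^2 \to 2$ there are infinite sets $H_0, H_1$
such that $f$ is constant on the pairs $x < y$ with $x \in H_0$ and $y \in H_1$.
\end{itemize}
Each of them can be applied inside any infinite set, by passing to its enumeration.
Ignoring the last coordinate shows that $\TS^{n+1}$ implies $\TS^n$. By Kreuzer
\cite{Kreuzer}, $\RCA + \EM \vdash \BS$.

\begin{definition}\label{def:large}
Let $\cL$ be a family of nonempty finite sets that is closed under finite supersets.
\begin{enumerate}
\item $\cL$ is a \emph{largeness notion} if every infinite set has a subset in $\cL$.
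\item For $N > 0$, a finite set is \emph{$N$-large} if each of its partitions into
$N$ possibly empty parts has a part in $\cL$.
\item $\cL$ is \emph{ample} if for all $a$ and $N > 0$ there is an $N$-large set with
minimum above $a$.
\end{enumerate}
\end{definition}

Following \cite{PY}, $\GP^n_k$ is the following assertion. For every largeness notion
$\cL$ and every $f: [\omega]^n \to k$, there is an infinite sequence
$F_0 < F_1 < \cdots$ of members of $\cL$ such that $f$ is constant on
$F_{m_1} \times \cdots \times F_{m_n}$ whenever $m_1 < \cdots < m_n$. We write
$\GP^n$ for $(\forall k)\GP^n_k$.

An $N$-large set is $N'$-large for every positive $N' \le N$. In particular it
belongs to $\cL$.

\begin{lemma}[$\RCA$]\label{lem:product}
If an $NN'$-large set is divided into $N$ parts, then one part is $N'$-large.
\end{lemma}

\begin{proof}
Otherwise each part can be divided into $N'$ pieces, none of them in $\cL$. This
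divides the whole set into $NN'$ such pieces.
\end{proof}

\begin{lemma}[$\WKL + \BS$]\label{lem:ample}
Every largeness notion is ample.
\end{lemma}

\begin{proof}
Fix $a$ and $N$, and suppose that no interval $(a,b]$ is $N$-large. The $N$-colorings
of such intervals with no color class in $\cL$ form an infinite bounded tree. A path
is an $N$-coloring of $(a,\infty)$ under which no member of $\cL$ is monochromatic.
One of its color classes is infinite, which is a contradiction.
\end{proof}

\begin{lemma}[$\WKL$]\label{lem:complete}
Let $(v_j)$ and $(w_j)$ be sequences of numbers. Let $(S_j)$ be uniformly $\Sigma^0_1$
classes such that $S_j \subseteq \{0,\dots,v_j-1\}$ and $S_j$ has at most $w_j$
elements. Then there is a sequence of finite sets $S'_j$ with
$S_j \subseteq S'_j \subseteq \{0,\dots,v_j-1\}$ and $|S'_j| \le w_j$.
\end{lemma}

\begin{proof}
Consider the sequences $(A_j: j < t)$ such that $A_j \subseteq \{0,\dots,v_j-1\}$,
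$|A_j| \le w_j$, and $A_j$ contains all elements of $S_j$ enumerated by stage $t$.
They form a bounded tree with a node at each level $t$. Any path is as required.
\end{proof}

\section{Transitive sets and cohesiveness}

Fix a sequence $\vec R$. To each $x$ we attach the infinite binary sequence
\[
\rho_x = R_0(x)\, R_1(x) \cdots R_{x-1}(x)\; 1\, 0\, 0\, 0 \cdots .
\]
These sequences are pairwise distinct. Let $\ell(x,y)$ be the first place where
$\rho_x$ and $\rho_y$ differ, and let $x \prec y$ mean that $\rho_x$ is
lexicographically less than $\rho_y$. For a finite string $\sigma$ and a set $X$, put
$X_\sigma = \{x \in X : \rho_x \text{ extends } \sigma\}$.

\begin{lemma}[$\RCA + \BS$]\label{lem:split}
If $X$ is infinite and not $\vec R$-cohesive, then there are distinct strings
$\sigma, \tau$ of the same length such that $X_\sigma$ and $X_\tau$ are infinite.
\end{lemma}

\begin{proof}
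Take $i$ such that $X \cap R_i$ and $X - R_i$ are infinite. In each of these sets,
apply the pigeonhole principle to the coloring $x \mapsto \rho_x \uh (i+1)$, ignoring
the elements $x \le i$.
\end{proof}

\subsection{A $\Delta^0_2$ tournament}

\begin{proof}[Proof of Theorem \ref{thm:delta2}]
Let $(K_s)$ be a computable enumeration of $K = \emptyset'$. Let $\mu(n)$ be the least
$s > n$ with $K_s \uh n = K \uh n$, and let $m(x)$ be the least $n$ with
$\mu(n) > x$. Then $m$ is $K$-computable, nondecreasing and unbounded, and
\begin{equation}\label{eq:modulus}
n < m(x) \ \text{ implies } \ K_x \uh n = K \uh n .
\end{equation}
Declare a pair $x < y$ forward if and only if $\ell(x,y) < m(x)$. This tournament is
$K$-computable.

Let $H$ be infinite, transitive and not $\vec R$-cohesive. Take $\sigma$ and $\tau$
as in Lemma \ref{lem:split}, of length $k$. After removing finitely many elements we
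may assume that $m(x) \ge k$ for all $x \in H$.

Given $n$, search for $x < u < y$ such that
\[
x, y \in H_\sigma, \qquad u \in H_\tau, \qquad \ell(x,y) \ge n .
\]
The search is computable in $H$. It succeeds, because infinitely many elements of
$H_\sigma$ have the same first $n$ bits and $H_\tau$ is infinite. We have
$\ell(x,u) < k \le m(x)$ and $\ell(u,y) < k \le m(u)$, so $x \to u \to y$. By
transitivity $x \to y$, that is, $\ell(x,y) < m(x)$. Hence $n < m(x)$, and
\eqref{eq:modulus} gives $K \uh n$. Thus $H$ computes $K$.

For the second assertion let $\vec R$ list the primitive recursive sets. By Jockusch
and Stephan \cite{JSt}, the jump of every $\vec R$-cohesive set has PA degree
relative to $\emptyset'$. If instead $H$ computes $\emptyset'$, then $H'$ computes
$\emptyset''$, and the same conclusion holds.
\end{proof}

Every tournament, whatever its complexity, has an infinite transitive set that does
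not compute $\emptyset'$ (see \cite[Theorem 4.6]{Pmoduli}). For the tournament above,
all such sets are cohesive.

\subsection{Tournaments in the absence of cohesive sets}

In this subsection we work in $\RCA + \BS$ and assume that $\vec R$ has no cohesive
set. Write $X \prec Y$ if $x \prec y$ for all $x \in X$ and $y \in Y$. Lemma
\ref{lem:split} gives the only property of $\prec$ that we need:
\begin{equation}\label{eq:star}
\text{every infinite set has infinite subsets $X_0, X_1$ with } X_0 \prec X_1 .
\end{equation}
The reverse of $\prec$ has this property too. Call a pair $x < y$ \emph{ascending} if
$x \prec y$, and \emph{descending} otherwise. By \eqref{eq:star}, every infinite set
contains pairs of both kinds.

\begin{lemma}\label{lem:limit}
Assume $\EM$. Let $X$ be infinite, and let $a: [X]^2 \to 2$ be such that
$\lim_s a(x,s)$ exists for every $x \in X$. Then this limit is constant on an
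infinite subset of $X$.
\end{lemma}

\begin{proof}
Declare an ascending pair forward exactly when its color is $1$, and a descending
pair forward exactly when its color is $0$. Let $H \subseteq X$ be infinite and
transitive. Two applications of \eqref{eq:star} give infinite subsets
$H_0 \prec H_1 \prec H_2$ of $H$.

Suppose that $x \in H_1$ has limit $1$ and $x' \in H_1$ has limit $0$. Choose
$y \in H_2$ and $z \in H_0$ above $x$ and $x'$, and so large that
$a(x,y) = a(x,z) = 1$ and $a(x',y) = a(x',z) = 0$. Then
\[
x \to y \to x' \to z \to x ,
\]
which contradicts transitivity. So the limit is constant on $H_1$.
\end{proof}

\begin{lemma}\label{lem:ascending}
Assume $\EM$. For every infinite $X$ and every $c: [X]^2 \to 2$ there is an infinite
subset of $X$ on which all ascending pairs have the same color.
\end{lemma}

\begin{proof}
We define two tournaments $T_0$ and $T_1$. In both, an ascending pair is forward
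exactly when its color is $1$. Every descending pair is backward in $T_0$ and forward
in $T_1$. Applying $\EM$ twice, we get an infinite $H \subseteq X$ that is transitive
for both. For $x \in H$ let
\[
U_x = \{ y \in H : x < y \text{ and } x \prec y \}.
\]

Let $u < v$ be a descending pair in $U_x$. In $T_1$ we have $u \to v$, so
$c(x,u) = 1$ implies $c(x,v) = 1$. In $T_0$ we have $v \to u$, which gives the
converse. Hence
\begin{equation}\label{eq:transfer}
c(x,u) = c(x,v) \ \text{ for every descending pair } u < v \text{ in } U_x .
\end{equation}
Suppose that $c(x,\cdot)$ takes both colors infinitely often on $U_x$. Choose an
increasing sequence in $U_x$ along which the colors alternate. By
\eqref{eq:transfer}, its consecutive terms form ascending pairs. Its range is then an
infinite set with no descending pair, contrary to \eqref{eq:star}. So, for each $x$,
one of the two colors occurs only finitely often on $U_x$.

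For $x < s$ in $H$, let $a(x,s) = c(x,y)$, where $y$ is the largest element of $U_x$
not exceeding $s$. Let $a(x,s) = 0$ if there is no such $y$. Then $\lim_s a(x,s)$
exists, whether $U_x$ is finite or infinite. By Lemma \ref{lem:limit}, the limit has
a constant value $i$ on some infinite $H' \subseteq H$. Thus for each $x \in H'$ we
have $c(x,y) = i$ for all sufficiently large $y \in U_x$.

By $\BS$, for each finite $F \subseteq H'$ every sufficiently large $y \in H'$
satisfies $c(x,y) = i$ for all $x \in F$ with $x \prec y$. We can therefore choose
elements of $H'$ one after another, always taking the least one above the previous
choices that has this property with respect to them. In the resulting infinite set,
every ascending pair has color $i$.
\end{proof}

\begin{proposition}\label{pro:galvin}
Under the assumptions of this subsection, the following are equivalent.
\begin{enumerate}
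\item $\EM$.
\item For every infinite $X$ and every $c: [X]^2 \to 2$, there is an infinite subset
of $X$ on which the color of a pair depends only on whether it is ascending.
\item $\TS^2_3$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) implies (2). Apply Lemma \ref{lem:ascending} to $\prec$, and then to its reverse.

(2) implies (1). Color each pair by whether it is forward. On the set given by (2),
the tournament is one of the linear orders $<$, $>$, $\prec$, $\succ$.

(2) implies (3). Write each of the three colors with two binary digits, and apply (2)
to one digit after the other. On the final set there is one color for ascending pairs
and one for descending pairs.

(3) implies (2). Color each pair by its $c$-color together with its kind. This is a
$4$-coloring. Identify two of the four colors and apply $\TS^2_3$, so that at most
three of the original colors remain. A second application leaves at most two. Pairs
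of both kinds are still present, so each kind has a single $c$-color.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
The second assertion is contained in Proposition \ref{pro:galvin}. For the first,
assume $\EM$ and $\neg \COH$. Then $\BS$ holds, so Proposition \ref{pro:galvin}
applies and gives $\TS^2_3$. Given $f: [\omega]^2 \to 2$, take an infinite set as in
clause (2) of the proposition, and infinite subsets $H_0 \prec H_1$ of it. Every pair
$x < y$ with $x \in H_0$ and $y \in H_1$ is ascending, so $f$ is constant on these
pairs. This is $\IPT^2_2$.
\end{proof}

\section{Groupings}

A thin set only tells us that one color is missing. We first convert this into a
bound on how many ways a block can be colored by the tuples that follow it. A
sufficiently large block then has a large part on which all these colorings are
constant.

\subsection{Traces}

Define primitive recursive functions $b_r$ by
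\[
b_0(m,N) = 1, \qquad b_{r+1}(m,N) = N^m \cdot b_r(m, 2^N).
\]
For $N \ge 1$ they are nondecreasing in both arguments. The point of the next lemma
is that the bound on $|T_m|$ involves $v(m)$, while the values being traced range up
to $v(m+1)$.

\begin{lemma}[$\WKL + \TS^{r+1}$]\label{lem:trace}
Let $X$ be infinite, let $v$ be positive and nondecreasing, and let
$\kappa: \omega \to \omega$. Let $\tau: [X]^r \times \omega \to \omega$ satisfy
$\tau(u,m) < v(m+1)$. Then there are an infinite $Y \subseteq X$, a number $i$ and a
sequence of finite sets $T_m$ such that
\begin{enumerate}
\item $|T_m| \le b_r(m, v(m))$ for all $m$;
\item $\tau(u,m) \in T_m$ whenever $\kappa(m) = i$ and
$u \in [Y \cap (m,\infty)]^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $r$. For $r = 0$, take $Y = X$, $i = 0$ and
$T_m = \{\tau(\emptyset,m)\}$.

Assume the lemma for $r$, assume $\TS^{r+2}$, and let $\tau$ be defined on
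$[X]^{r+1} \times \omega$. We color the sets $ust \in [X]^{r+2}$, where $s < t$ are
the last two elements. If $\tau(us,m) \ne \tau(ut,m)$ for some $m < s$, the color is
$(\kappa(m))_0$ for the least such $m$. Otherwise the color is $0$. Let
$X' \subseteq X$ be an infinite set on which some color $i_0$ is omitted.

For $u \in [X']^r$ and $m$ with $(\kappa(m))_0 = i_0$, let
\[
S(u,m) = \{ \tau(us,m) : s \in X' \text{ exceeds $m$ and every element of $u$} \}.
\]
For all other $m$ let $S(u,m) = \emptyset$. Suppose that $s < t$ both qualify in this
definition and that $\tau(us,m') = \tau(ut,m')$ for all $m' < m$. Then
$\tau(us,m) = \tau(ut,m)$, since otherwise $ust$ would have color $i_0$. So the value
$\tau(us,m)$ is determined by the sequence $(\tau(us,m') : m' < m)$. The entries of
this sequence are below $v(m)$. Therefore $S(u,m)$ has at most $v(m)^m$ elements.

The classes $S(u,m)$ are uniformly $\Sigma^0_1$. Lemma \ref{lem:complete} gives a
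family of finite sets $S'(u,m)$ with
\[
S(u,m) \subseteq S'(u,m) \subseteq \{0,\dots,v(m+1)-1\}, \qquad
|S'(u,m)| \le v(m)^m .
\]
Let $\tau'(u,m) < 2^{v(m+1)}$ be the binary code of $S'(u,m)$. Apply the induction
hypothesis to $X'$, the function $2^{v}$, the labeling $m \mapsto (\kappa(m))_1$ and
$\tau'$. We obtain an infinite $Y \subseteq X'$, a number $i_1$ and sets $T'_m$ of
size at most $b_r(m,2^{v(m)})$.

Put $i = \langle i_0,i_1 \rangle$. Let $T_m$ be the union of those sets of size at
most $v(m)^m$ whose codes lie in $T'_m$. Clause (1) holds by the definition of
$b_{r+1}$. If $\kappa(m) = i$ and $us \in [Y \cap (m,\infty)]^{r+1}$, then
$\tau(us,m) \in S'(u,m)$ and the code of $S'(u,m)$ lies in $T'_m$. This proves (2).
\end{proof}

\subsection{From traces to groupings}

For the induction we need a stronger notion, in which later blocks take care of more
and more colorings. Fix an ample family $\cL$.

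\begin{definition}\label{def:hgroup}
Let $c: \omega \times [\omega]^n \to 2$, and let $h$ be positive and nondecreasing.
Given an infinite sequence $J_0 < J_1 < \cdots$ of nonempty finite sets, put
$a_0 = 0$ and $a_{m+1} = \max J_m$. The sequence is an \emph{$h$-grouping} for $c$ if
\begin{itemize}
\item[(g1)] each $J_m$ is $h(a_m)$-large, and
\item[(g2)] whenever $m_1 < \cdots < m_n$ and $p < h(a_{m_1})$, the coloring
$c(p,\cdot)$ is constant on $J_{m_1} \times \cdots \times J_{m_n}$.
\end{itemize}
For $n = 0$, condition (g2) is void.
\end{definition}

\begin{theorem}[$\WKL + \TS^n$]\label{thm:hgroup}
For every ample $\cL$, every $c: \omega \times [\omega]^n \to 2$ and every positive
nondecreasing $h$, there is an $h$-grouping for $c$.
\end{theorem}

\begin{proof}
We prove the statement for each exponent $r \le n$, by induction on $r$. For $r = 0$,
ampleness lets us choose the blocks one after another.

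Assume the statement for some $r < n$, and let
$c: \omega \times [\omega]^{r+1} \to 2$ and $h$ be given. Note that Lemma
\ref{lem:trace} is available for $r$.

\medskip
\noindent\emph{The last $r$ coordinates.}
For $\vec y \in [\omega]^r$, put $c'(\langle p,x \rangle, \vec y) = c(p,x,\vec y)$ if
$x$ is below every element of $\vec y$. Put $c'(\langle p,x \rangle, \vec y) = 0$
otherwise. Let
\[
V(a) = 2^{h(a)(a+1)}, \qquad N(a) = 2^{h(a) \cdot b_r(a+1, V(a))} .
\]
Choose a nondecreasing $h'$ such that $h'(a) \ge N(a)h(a)$, and such that
$h'(a) > \langle p,x \rangle$ for all $p < h(a)$ and $x \le a$. By the induction
hypothesis there is an $h'$-grouping $I_0 < I_1 < \cdots$ for $c'$. Put $e_0 = 0$ and
$e_{m+1} = \max I_m$, so that $m \le e_m + 1$. Put $v(m) = V(e_m)$.

\medskip
\noindent\emph{Tracing the first coordinate.}
Let $\kappa(m) = (m)_0$, which takes every value infinitely often. Let $\nu(s,i)$ be
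the least $m > s$ with $\kappa(m) = i$, and let $z(s,i) = \min I_{\nu(s,i)}$.

Consider $u = \{s_1 < \cdots < s_r\}$ and $m$, and write $i = \kappa(m)$. If
$m < s_1$ and $\nu(s_1,i) < \cdots < \nu(s_r,i)$, put
\[
E(u,m) = \{ (p,x) : p < h(e_m),\ x \in I_m,\
c(p,x,z(s_1,i),\dots,z(s_r,i)) = 1 \}.
\]
Otherwise put $E(u,m) = \emptyset$. (For $r = 0$ the first case always applies.) Now
$E(u,m)$ is a subset of $\{0,\dots,h(e_{m+1})-1\} \times \{0,\dots,e_{m+1}\}$. So it
has a binary code $\tau(u,m) < v(m+1)$. Let $Y$, $i$ and $(T_m)$ be given by Lemma
\ref{lem:trace} for $X = \omega$ and these $v$, $\kappa$, $\tau$.

\medskip
\noindent\emph{Choosing the blocks.}
Choose $s_0 < s_1 < \cdots$ in $Y$ so that $m_k = \nu(s_k,i)$ satisfies
$m_k < s_{k+1}$ for all $k$. Fix $k$ and write $e = e_{m_k}$. Call
$x, x' \in I_{m_k}$ equivalent if
\[
(p,x) \in E \iff (p,x') \in E
\]
for all $p < h(e)$ and all sets $E$ coded in $T_{m_k}$. Since
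$|T_{m_k}| \le b_r(e+1,V(e))$, there are at most $N(e)$ equivalence classes. The set
$I_{m_k}$ is $N(e)h(e)$-large, so by Lemma \ref{lem:product} some class is
$h(e)$-large. Let $J_k$ be the first such class.

\medskip
\noindent\emph{The verification.}
Define $a_k$ from $(J_k)$ as in Definition \ref{def:hgroup}. Then
$a_k \le e_{m_k}$, so (g1) holds.

For (g2), let $k_0 < k_1 < \cdots < k_r$ and $p < h(a_{k_0})$. Write $m = m_{k_0}$,
so that $p < h(e_m)$. Let $\vec z$ consist of the numbers
$z(s_{k_j},i) = \min I_{m_{k_j}}$ for $1 \le j \le r$. We claim that
\begin{equation}\label{eq:later}
c(p,x,\vec y) = c(p,x,\vec z) \quad \text{for all } x \in J_{k_0} \text{ and }
\vec y \in J_{k_1} \times \cdots \times J_{k_r}.
\end{equation}
This is trivial for $r = 0$. For $r > 0$ we have $x \le e_{m_{k_1}}$ and
$p < h(e_{m_{k_1}})$, hence $\langle p,x \rangle < h'(e_{m_{k_1}})$. So
\eqref{eq:later} follows from (g2) for the grouping $(I_m)$.

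The set $u = \{s_{k_1},\dots,s_{k_r}\}$ lies in $Y \cap (m,\infty)$, and
$\kappa(m) = i$. Therefore $E(u,m)$ is coded in $T_m$. Moreover $E(u,m)$ is defined
by the first case, because $m_{k_1} < \cdots < m_{k_r}$. The elements of $J_{k_0}$
are equivalent, so $c(p,x,\vec z)$ does not depend on $x \in J_{k_0}$. Together with
\eqref{eq:later}, this proves (g2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GP}]
(1) Let $\cL$ be a largeness notion and $f: [\omega]^n \to k$. By Lemma
\ref{lem:ample}, $\cL$ is ample. Put $c(p,\vec y) = 1$ if and only if
$f(\vec y) = p$, and let $h$ be constant with value $k$. Any $h$-grouping for $c$
witnesses $\GP^n_k$ for $f$ and $\cL$.

(2) Let $f: [\omega]^n \to \omega$. For $z < x_1 < \cdots < x_n$, put
$c(z,\vec x) = 1$ if $f(\vec x) = z$, and $c(z,\vec x) = 0$ otherwise. Let
$F_0 < F_1 < \cdots$ be given by $\GP^{n+1}_2$ for $c$ and the family of finite sets
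with at least two elements. Put $H = \{\min F_m : m > 0\}$. If $f(\vec x) = \min F_0$
for some $\vec x \in [H]^n$, then $c(\max F_0, \vec x) = c(\min F_0, \vec x) = 1$.
This gives $f(\vec x) = \max F_0$, which is impossible. So $H$ omits the color
$\min F_0$.
\end{proof}

\section{Conclusion}

Table \ref{table} collects the relations obtained in this paper.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l|l}
\hline
 & Follows from & Implies & Does not imply \\
\hline
$\GP^n$ ($n > 1$) & $\WKL + \BS + \TS^n$ & $\TS^{n-1}$ & $\EM$, $\RT^2_2$, $\ACA$ \\
\hline
$\EM + \neg\COH$ & $\BS + \TS^2_3 + \neg\COH$ & $\IPT^2_2$, $\TS^2_3$ & \\
\hline
\end{tabular}
\bigskip
\caption{Implications and non-implications over $\RCA$}\label{table}
\end{table}

The last column rests on a theorem of Liu and Patey \cite{LP}, which we now recall. A
\emph{bifamily} is a set $\mathcal H$ of pairs of finite sets that is closed under
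taking subsets in each coordinate. A \emph{biarray} is a family of finite sets $E_n$
and $F_{n,m}$ lying above $n$ and above $m$, respectively. The bifamily is
\emph{$2$-hyperimmune relative to $Z$} if every $Z$-computable biarray has some
$(E_n,F_{n,m}) \in \mathcal H$. A principle \emph{preserves $2$-hyperimmunity} if,
for all such $Z$ and $\mathcal H$, each $Z$-computable instance has a solution $Y$
such that $\mathcal H$ is $2$-hyperimmune relative to $Z \oplus Y$. Liu and Patey
prove that the free set theorem for $n$-tuples preserves $2$-hyperimmunity for every
$n$, and that $\EM$ does not. The free set theorem for $n$-tuples implies $\TS^n$
\cite{CGHJ}.

\begin{theorem}\label{thm:sep}
There is an $\omega$-model of $\WKL$ that satisfies $\GP^n$ for every $n$ and does
not satisfy $\EM$. Hence no $\GP^n$ implies $\EM$, $\RT^2_2$ or $\ACA$ over $\WKL$.
\end{theorem}

\begin{proof}
By the hyperimmune-free basis theorem \cite{JSo}, every infinite $Z$-computable binary
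tree has a path $P$ such that each $Z \oplus P$-computable function is bounded by a
$Z$-computable one. Every $Z \oplus P$-computable biarray is then contained, entry by
entry, in a $Z$-computable biarray of intervals. So weak K\"onig's lemma preserves
$2$-hyperimmunity.

Fix $Z$, $\mathcal H$ and a $Z$-computable tournament witnessing that $\EM$ does not
preserve $2$-hyperimmunity. Starting from $Z$, add paths and free sets one at a time,
keeping $\mathcal H$ $2$-hyperimmune. This gives an $\omega$-model of $\WKL$ and of
every $\TS^n$, in which the tournament has no infinite transitive set. The model
satisfies every $\GP^n$ by Theorem \ref{thm:GP}(1).
\end{proof}

We turn to definability. Let $\Xi$ be one of $\Sigma^0_i$, $\Pi^0_i$,
$\Delta^0_{i+1}$ with $i > 0$. A principle \emph{admits preservation of
$\Xi$-definitions} if each $Z$-computable instance has a solution $Y$ such that every
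set that is properly $\Xi$ relative to $Z$ remains so relative to $Z \oplus Y$. We
use four results of Wang \cite{Wang}.
\begin{itemize}
\item If countably many principles admit preservation of $\Xi$-definitions, then each
$Z$ belongs to an $\omega$-model of them that preserves $\Xi$-definitions relative to
$Z$ (\S 2).
\item $\WKL$ admits preservation of $\Xi$-definitions for every $\Xi$ (\S 3.2).
\item $\TS^n$ admits preservation of $\Sigma^0_1$- and $\Pi^0_1$-definitions (\S 3.6).
\item $\TS^n$ does not admit preservation of $\Delta^0_{i+1}$-definitions for
$0 < i < n$ (\S 4.2).
\end{itemize}

\begin{theorem}\label{thm:definability}
If $\TS^n$ admits preservation of $\Xi$-definitions, then so does $\GP^n$. If
$\GP^{n+1}_2$ admits it, then so does $\TS^n$. In particular, every $\GP^n$ admits
preservation of $\Sigma^0_1$- and $\Pi^0_1$-definitions, while $\GP^{n+1}_2$ does not
admit preservation of $\Delta^0_{i+1}$-definitions for $0 < i < n$.
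\end{theorem}

\begin{proof}
Suppose that $\TS^n$ admits preservation of $\Xi$-definitions. Then each $Z$ belongs
to an $\omega$-model of $\WKL + \TS^n$ that preserves them relative to $Z$. By
Theorem \ref{thm:GP}(1), this model contains a solution to every $Z$-computable
instance of $\GP^n$. The second assertion holds because the proof of Theorem
\ref{thm:GP}(2) computes a thin set from a single grouping. The rest follows from the
last two results quoted above.
\end{proof}

Some questions remain. By Theorem \ref{thm:dichotomy}, $\EM$ implies $\COH$ over
$\RCA + \BS$ if and only if $\TS^2_3$ does, and both do if $\IPT^2_2$ does. By
Theorem \ref{thm:delta2}, a separation would have to use the fact that the tournament
is computable, and not merely $\Delta^0_2$. We also do not know whether $\EM$ implies
$\GP^2$. Finally, the proof of Theorem \ref{thm:GP} uses weak K\"onig's lemma to
complete a $\Sigma^0_1$ trace before its enumeration has finished. We see no way to
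get this from thin sets alone, and we expect that there is none.

\begin{conjecture}
There is an $\omega$-model of $\RCA + \TS^2$ in which $\GP^2_2$ fails.
\end{conjecture}

\end{document}
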